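\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\def\C{\mathbb{C}} \def\R{\mathbb{R}} \def\Z{\mathbb{Z}}
\def\disk{\mathbb{D}} \def\Hb{\mathbb{H}}
\def\Fc{\mathcal{F}} \def\Hc{\mathcal{H}} \def\Nc{\mathcal{N}}
\def\Pc{\mathcal{P}} \def\Vc{\mathcal{V}} \def\Wc{\mathcal{W}}
\def\cu{\mathcal{CU}} \def\phd{\mathrm{PHD}}
\def\bd{\mathrm{Bd}} \def\crit{\mathrm{Crit}}
\def\Re{\operatorname{Re}} \def\Im{\operatorname{Im}}
\def\eps{\varepsilon} \def\la{\lambda} \def\La{\Lambda}
\def\ol{\overline} \def\wh{\widehat} \def\sm{\setminus}
\def\le{\leqslant} \def\ge{\geqslant}

\begin{document}
\title[The Principal Hyperbolic Domain in every degree]
{Complementary components to the Principal Hyperbolic Domain in every degree}
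\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37F46; Secondary 37F10, 37F44, 32E20}
\keywords{Complex dynamics; Julia set; polynomial hull; parabolic implosion}

\begin{abstract}
Let $\Pc$ be the closure of the Principal Hyperbolic Domain of degree
$d\ge 3$, and let $\Pc_\la$ be its part in the slice $\Fc_\la$ of
polynomials fixing $0$ with multiplier $\la$. We prove that the polynomial
hull of $\Pc$ lies in the Main Cubioid, that every bounded component of
$\Fc_\la\sm\Pc_\la$ is of queer type, and that there are no such components
if $|\la|<1$. For $d=3$, only invariant line fields can thus keep $\Pc_\la$
from being polynomially convex. For $d\ge 4$, we show that $\Pc_\la$ is not
polynomially convex for any $|\la|\le 1$. In these degrees, there are
algebraic curves in which the complement of $\Pc$ has bounded components
consisting of geometrically finite polynomials.
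\end{abstract}

\maketitle

\section{Introduction}

This paper is about the holes that the closure of a hyperbolic component can
have in a slice of the parameter space. For a polynomial $f$, the Julia set
and the filled Julia set are written $J(f)$ and $K(f)$. The quadratic case is
the model. The parameters $c$ for which $z^2+c$ has an attracting fixed point
fill the inside of a cardioid, and the closure of this domain does not
separate the plane.

In degree $d$, the corresponding object is the \emph{Principal Hyperbolic
Domain} $\phd_d$. It consists of the affine conjugacy classes $[f]$ of
hyperbolic polynomials whose Julia sets are Jordan curves. Fix $d\ge 3$ and
let $\Fc\cong\C^{d-1}$ be the space of polynomials
$$
f(z)=\la z+a_2z^2+\dots+a_{d-1}z^{d-1}+z^d .
$$
The equation $f'(0)=\la$ defines the hyperplane $\Fc_\la$. If $|f'(0)|<1$,
let $A(f)$ be the immediate basin of $0$. Let $\Hc$ be the set of such $f$
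with all critical points in $A(f)$, and put
$$
\Pc=\ol\Hc,\qquad \Pc_\la=\Pc\cap\Fc_\la .
$$
The classes of the elements of $\Pc$ form $\ol\phd_d$. Blokh, Oversteegen,
Ptacek and Timorin \cite{bopt14} found dynamical properties shared by all
these polynomials. We keep their name for the resulting set in every degree.

\begin{dfn}
The \emph{Main Cubioid} $\cu$ consists of all $f\in\Fc$ such that
$|f'(0)|\le 1$, the set $J(f)$ is connected and has no repelling periodic
cutpoints, and each non-repelling periodic point other than $0$ has
multiplier $1$.
\end{dfn}

We say that a set of polynomials is of \emph{queer type} if the Julia set of
each of them has positive area and carries an invariant line field. The
following theorem is our starting point.

\begin{thm}[\cite{bopt18}]\label{t:old}
Let $d=3$ and $|\la|\le 1$. The polynomials of a bounded component $\Wc$ of
$\Fc_\la\sm\Pc_\la$ are stable, have no repelling periodic cutpoints, and
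have no neutral cycles except possibly $0$. Either $\Wc$ is of queer type, or
it is of Siegel capture type, that is, a critical orbit enters a Siegel disk
around $0$.
\end{thm}

In \cite{bopt18}, the set $\Pc_\la$ is defined by the condition
$[f]\in\ol\phd_3$, while we follow \cite{bot21}. Since $\Pc\subset\cu$, the
two conventions agree for $\la\ne 1$. Blokh, Ch\'eritat, Oversteegen and
Timorin \cite{bcot} later removed the Siegel capture type from
Theorem~\ref{t:old}. Also, for $d=3$, the sets $\cu\cap\Fc_\la$ are full
continua \cite{bot22}.

For a compact set $X\subset\C^k$, the \emph{polynomial hull} $\wh X$ consists
of all $x$ such that $|h(x)|\le\max_X|h|$ for every polynomial $h$. The set
$X$ is \emph{polynomially convex} if $\wh X=X$. For $k=1$, the hull is the
union of $X$ and its bounded complementary components. In higher degree,
Theorem~\ref{t:old} therefore leads to two questions. One is about the
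complement of $\Pc_\la$. The other is about the hull, which takes all slices
into account at once.

\begin{dfn}
A \emph{slice} is a connected non-compact complex manifold $\La$ with a proper
holomorphic map $t\mapsto f_t$ to $\Fc$. A \emph{hole} is a relatively compact
component of $\{t\in\La: f_t\notin\Pc\}$. The holes of an algebraic curve in
$\Fc$ are those of the components of its normalization.
\end{dfn}

By the maximum principle, polynomials from holes belong to $\wh\Pc\sm\Pc$.
Julia sets of polynomials conjecturally carry no invariant line fields, so the
cubic results suggest that $\Pc$ is polynomially convex and that no slice has
a hole. This turns out to be false in every degree $d\ge 4$. For $d\ge 4$ and
$|\la|<1$, let $\Vc_{\la,n}$ be the set of all $f\in\Fc_\la$ such that $f$ has
a critical point of multiplicity at least $d-3$ and $f^{\circ n}$ has a
multiple fixed point. This is an algebraic curve, see Section~\ref{s:impl}.

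\begin{mthm}
Let $d\ge 3$ and $|\la|\le 1$.
\begin{enumerate}
\item The set $\cu$ is compact and polynomially convex, and
$\wh\Pc\subset\cu$. Every hole of every slice consists of stable polynomials
from $\cu$.
\item Every bounded component $\Wc$ of $\Fc_\la\sm\Pc_\la$ is of queer type,
and all cycles of $f\in\Wc$ other than $0$ are repelling. If $|\la|<1$, then
$\Fc_\la\sm\Pc_\la$ is connected.
\item If $d\ge 4$, then $\Pc_\la$ is not polynomially convex, and neither is
$\Pc$. If, moreover, $|\la|<1$, then for every $n\ge 1$ the curve
$\Vc_{\la,n}$ has a hole whose polynomials have a parabolic cycle of period
$n$ and no critical points in the Julia set.
\end{enumerate}
\end{mthm}

The polynomials from the holes in (3) have no Siegel disks, and their Julia
sets have zero area. These holes are thus of neither of the two types of
Theorem~\ref{t:old}. One of them contains a conjugate of $z^2(2z^2-7z+8)/3$.
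We do not rule out queer components for $|\la|=1$, and for $d=3$ part (2) is
already known.

The proof of (2) follows the perturbation scheme of \cite{bopt18,bcot} and
adds a dimension count. As for (3), Cao, Wang and Yin
\cite[Example 6.2]{cwy} observed that certain quartic polynomials with a
parabolic-attracting fixed point on the boundary of $A(f)$ do not belong to
$\Pc$. We use a version of this obstruction. The new point is that such
polynomials are \emph{surrounded} by $\Pc$. Geometrically finite polynomials
in $\Pc$ were studied by Luo \cite{luo}, who also found self-bumps of $\Hc$
for $d\ge 4$.

\medskip

{\footnotesize \emph{Notation and Preliminaries:} $\bd(X)$ is the boundary of
$X$, the set of finite critical points of $f$ is $\crit(f)$, and $R_f(\theta)$
is an external ray. We put $\disk_r=\{|z|<r\}$ and $\disk=\disk_1$. Cycles lie
in $\C$, and periods are exact. ``Stable'' means $J$-stable in the given slice
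\cite{MSS}. Standard facts on landing of rays, the Snail Lemma, Fatou
coordinates and stability are taken from \cite{Mc,Mi}. We often use the
theorem of Roesch and Yin \cite{RY} that a bounded attracting or parabolic
Fatou domain of a polynomial is a Jordan domain. On the closure of such a
periodic domain, the first return map is therefore conjugate to a Blaschke
product.\par}

\section{The Main Cubioid is polynomially convex}

Let $f_j\to f$ in $\Fc$, and let $x$ be a fixed point of $f^{\circ n}$. We say
that $x$ \emph{does not split} if, for large $j$, the map $f_j^{\circ n}$ has
only one fixed point $x_j$ near $x$. Then $x_j$ and $x$ have equal
multiplicities. A simple fixed point never splits. For repelling points, the
first claim below is \cite[Lemma B.1]{GM}.

\begin{lem}\label{l:stab}
Suppose that $x$ does not split. Then the following holds for large $j$.
\begin{enumerate}
\item If all Julia sets involved are connected and an $f^{\circ n}$-invariant
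ray $R_f(\theta)$ lands at $x$, then $R_{f_j}(\theta)$ lands at $x_j$.
\item If $|f'(0)|<1$ and $x\in\bd(A(f))$, then $x_j\in\bd(A(f_j))$.
\end{enumerate}
\end{lem}

\begin{proof}
There is a curve $\gamma:(-\infty,0]\to\C$ tending to $x$ with
$f^{\circ n}(\gamma(s-1))=\gamma(s)$. In (1), it is a tail of the ray. In (2),
it lies in $A(f)$ and comes from the Blaschke model, whose boundary fixed
points are repelling. By the Snail Lemma, $x$ is repelling or
$(f^{\circ n})'(x)=1$.

Let $G_j$ be the local inverse of $f_j^{\circ n}$ fixing $x_j$. Its iterates
converge to $x_j$ on an open set $\Pi_j$ of uniform size. In the repelling
case, $\Pi_j$ is a disk of fixed radius. Otherwise
$f_j^{\circ n}(z)=z+b_j(z-x_j)^{k+1}+\cdots$ with $b_j\to b\ne 0$, and
$\Pi_j=\{\Re(b_j^{-1}(z-x_j)^{-k})>M\}$ with $M$ independent of $j$. The
analogous set for $f$ contains a tail of $\gamma$. Hence some arc
$\gamma([s-1,s])$ has a small connected neighborhood $U$ that lies in $\Pi_j$
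for all large $j$.

In (1), the set $U$ contains a fundamental arc of $R_{f_j}(\theta)$, and the
$G_j$-iterates of this arc form the tail of the ray. In (2), we have
$U\subset A(f_j)$, and $G_j(U)$ meets $U$. So $\bigcup_k G_j^{\circ k}(U)$ is
connected, lies in $A(f_j)$, and accumulates at $x_j$.
\end{proof}

We need the Pommerenke--Levin--Yoccoz inequality in the following form.

\begin{thm}[see \cite{Pe}]\label{t:ply}
Let a polynomial $F$ be conformally conjugate to a Blaschke product $b$ on an
invariant simply connected Fatou domain, possibly the basin of $\infty$.
Suppose that a repelling boundary fixed point of $b$ with multiplier $\tau$
corresponds, by the radial limit, to a repelling fixed point of $F$ with
multiplier $\rho$. Then $\rho=e^L$, where $|L-\log\tau|\le\log\tau$.
\end{thm}

The next lemma is our tool for excluding polynomials from a hull.

\begin{lem}\label{l:rossi}
Let $X\subset\Fc$ be compact, let $n\ge 1$, and let $\Nc\subset\wh X\sm X$ be
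open in $\wh X$. Suppose that $f\in\Nc$ whenever $f_j\in\Nc$ converge to $f$
and no fixed point of $f^{\circ n}$ splits. Then $\Nc$ is empty.
\end{lem}

\begin{proof}
Let $\nu(f)$ be the number of distinct fixed points of $f^{\circ n}$. Suppose
that $\nu$ attains its maximum $k$ over $\Nc$ at $f_0$. If $f_j\in\Nc$
converge to $f$ and $\nu(f)\ge k$, then no fixed point splits, so $f\in\Nc$.
Thus $\ol\Nc\sm\Nc$ lies in the algebraic set $\{\nu<k\}$. Choose a polynomial
$h$ on $\Fc$ that vanishes on this set but not at $f_0$. By Rossi's local
maximum modulus principle \cite{St}, the maximum of $|h|$ over $\ol\Nc$ is
attained on $\ol\Nc\sm\Nc$, a contradiction.
\end{proof}

\begin{thm}\label{t:cu}
The set $\cu$ is compact and polynomially convex.
\end{thm}

\begin{proof}
For $n\ge 1$, let $Y_n$ be the image of the disk $|L-n\log d|\le n\log d$
under the exponential map. It is compact and meets $\ol\disk$ only at $1$. A
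repelling periodic point of a connected Julia set is a cutpoint exactly when
at least two rays land at it. So Theorem~\ref{t:ply} gives the following.

\smallskip
$(*)$ \emph{If $J(f)$ is connected and has no repelling periodic cutpoints,
then the multipliers of its repelling cycles of period $n$ lie in $Y_n$.}
\smallskip

Let $f_j\in\cu$ converge to $f$. Then $J(f)$ is connected, and it has no
repelling periodic cutpoints by Lemma~\ref{l:stab}. Let $x\ne 0$ be a point of
period $n$ with multiplier $\rho\ne 1$. Its continuation is repelling for
$f_j$. By $(*)$, we get $\rho\in Y_n$, so $|\rho|>1$. Thus $X=\cu$ is closed.
It is compact because the connectedness locus is.

Clearly, $|f'(0)|\le 1$ on $\wh X$. The elementary symmetric functions of the
numbers $f^{\circ k}(c)$, $c\in\crit(f)$, are polynomials on $\Fc$. They are
bounded on $X$, hence on $\wh X$, uniformly in $k$. Therefore $J(f)$ is
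connected for $f\in\wh X$.

Let $\alpha\ne\beta$ be angles of period $n$. Let $\Nc$ consist of those
$f\in\wh X$ for which $R_f(\alpha)$ and $R_f(\beta)$ land at a common
repelling point. This set misses $X$ and is open in $\wh X$ by
Lemma~\ref{l:stab}. Suppose that $f_j\in\Nc$ converge to $f$ with no
splitting. By Lemma~\ref{l:stab}, the common landing points for $f_j$ converge
to the landing points of both $R_f(\alpha)$ and $R_f(\beta)$. The limit is a
simple fixed point of $f^{\circ n}$ at which an invariant ray lands, so it is
repelling. Hence $f\in\Nc$. By Lemma~\ref{l:rossi}, the set $\Nc$ is empty.
Thus polynomials from $\wh X$ have no repelling periodic cutpoints.

Now let $\Nc$ consist of those $f\in\wh X$ that have a point $x\ne 0$ of
period $n$ with multiplier in $\ol\disk\sm\{1\}$. This set misses $X$ and is
open in $\wh X$ by $(*)$. In a limit with no splitting, $x$ remains a simple
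fixed point of the $n$-th iterate, and it collides neither with $0$ nor with
other points of its cycle. So the limit is in $\Nc$. By Lemma~\ref{l:rossi},
the set $\Nc$ is empty, and $\wh X=X$.
\end{proof}

\begin{cor}\label{c:holes}
We have $\wh\Pc\subset\cu$. Every hole consists of stable polynomials from
$\cu$.
\end{cor}

\begin{proof}
The first claim holds since $\Hc\subset\cu$. Polynomials from a hole lie in
$\wh\Pc$. Their critical orbits are then uniformly bounded, which implies
stability \cite[Theorem 4.2]{Mc}.
\end{proof}

\section{Perturbations of neutral fixed points}

We begin with a test for membership in $\Pc$. It extends the argument of
\cite[Lemma 4.8]{bopt18}.

\begin{lem}\label{l:test}
Let $g_j\in\Fc$ converge to $f\in\cu$. Suppose that $|g_j'(0)|<1$ and
$g_j^{\circ k}(\crit(g_j))\subset A(g_j)$, with $k$ independent of $j$. Then
$f\in\Pc$.
\end{lem}

\begin{proof}
The maps $g_j$ are hyperbolic. The assumed inclusion and the landing pattern
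of periodic rays are constant on a hyperbolic component. The component of
$g_j$ has a postcritically finite center $g$ \cite{Mi12}, which must satisfy
$g^{\circ k}(\crit(g))=\{0\}$. This equation defines a compact, hence finite,
algebraic set. So we may assume that all $g_j$ lie in one hyperbolic
component, with center $g$. It suffices to show that $J(g)$ is a Jordan curve.

Suppose that it is not. The bounded Fatou domains of $g$ have disjoint
closures. Otherwise, since all of them eventually map to $A(g)$, two domains
with the same image would touch, and the touching point would be critical. By
\cite[Lemma 4.4]{bopt18}, a polynomial of any degree whose Julia set is a
locally connected continuum other than a Jordan curve, and whose bounded Fatou
domains have disjoint closures, has infinitely many repelling periodic
cutpoints.

Thus infinitely many disjoint pairs of periodic rays land together for all
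$g_j$. Only finitely many periodic rays of $f$ land at parabolic points. So,
for one of the pairs, both rays of $f$ land at repelling points. These points
coincide by Lemma~\ref{l:stab}, contrary to $f\in\cu$.
\end{proof}

For $f\in\Fc_\la$ with $|\la|=1$ and small $\eps>0$, put $f_\eps=(1-\eps)f$.
This map has the same critical points as $f$. A linear map close to the
identity conjugates it to an element of $\Fc$, so Lemma~\ref{l:test} can be
applied to the maps $f_\eps$.

\begin{lem}\label{l:par}
Let $f\in\cu$. If $0$ is parabolic and all critical points of $f$ lie in its
basin, then $f\in\Pc$.
\end{lem}

\begin{proof}
Write $f^{\circ q}(z)=z+az^{m+1}+\cdots$ with $a\ne 0$, and put
$1-\delta=(1-\eps)^q$. Then
$$
f_\eps^{\circ q}(z)=z\bigl(1-\delta+az^m+O(\delta|z|+|z|^{m+1})\bigr).
$$
Let $w=-1/(az^m)$. For small $\eps$, the disk $\{|az^m|<\delta/2\}$, which
corresponds to $|w|>2/\delta$, is contracted and lies in $A(f_\eps)$. For
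$M\le|w|\le 2/\delta$, the map $f_\eps^{\circ q}$ acts by
$$
w\mapsto(1+m\delta)w+m+O(M^{-1/m}),
$$
uniformly in $\eps$. Fix a large $M$. On $\Pi=\{z:\Re w>M\}$, each step
increases $\Re w$ by at least $1/2$ until the orbit enters the above disk.
Since $\Pi\cup\{0\}$ is connected, $\Pi\subset A(f_\eps)$. Every critical
orbit of $f$ enters the open set $\Pi$, and for small $\eps$ the corresponding
orbit of $f_\eps$ is in $\Pi$ at the same moment. Now apply
Lemma~\ref{l:test}.
\end{proof}

The cubic case of the next lemma is due to \cite{bcot}.

\begin{lem}\label{l:sie}
Let $f\in\cu$ have a Siegel disk $\Delta$ around $0$. If the orbits of at
least $d-2$ critical points enter $\Delta$, then $f\in\Pc$.
\end{lem}

\begin{proof}
Let $\phi:\Delta\to\disk$ linearize $f$. Call a critical point \emph{captured}
if its orbit enters $\Delta$. Choose $k$ and $r<R<1$ with
$|\phi(f^{\circ k}(c))|<r$ for all captured $c$, and put
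$D=\phi^{-1}(\disk_R)$. In the coordinate $w=\phi(z)$, the map $f_\eps$ has
the form $\la w(1-\eps u(w)+O(\eps^2))$, where $u$ is holomorphic in $\disk$
and $u(0)=1$. For fixed $N$, its $N$-th iterate is
$$
\la^Nw\Bigl(1-\eps\sum_{i=0}^{N-1}u(\la^iw)+O(\eps^2)\Bigr).
$$
The averages of $u(\la^iw)$ tend to $1$ uniformly on $\disk_R$. So, for a
large $N$ and all small $\eps$, the map $f_\eps^{\circ N}$ takes $D$
injectively into itself, and $D\subset A(f_\eps)$. In particular,
$f_\eps^{\circ k}(c)\in A(f_\eps)$ for captured $c$.

Let $\phi_\eps$ be the Koenigs function of $f_\eps$ with
$\phi_\eps'(0)=\phi'(0)$. It is univalent on $D$, being a limit of rescaled
iterates of $f_\eps^{\circ N}$. Every limit of $\phi_\eps$ as $\eps\to 0$
linearizes $f$. Hence $\phi_\eps\to\phi$ in $D$, and the local inverse of
$\phi_\eps$ extends to $\disk_r$ for small $\eps$. By \cite[Lemma 8.5]{Mi},
there is a critical point $\omega\in A(f_\eps)$ for which
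$|\phi_\eps(\omega)|$ is the radius of convergence of this inverse. Thus
$|\phi_\eps(\omega)|\ge r$. On the other hand, for captured $c$ and small
$\eps$,
$$
|\phi_\eps(c)|=(1-\eps)^{-k}|\phi_\eps(f_\eps^{\circ k}(c))|<r .
$$
So $\omega$ is the one critical point that is not captured, and
Lemma~\ref{l:test} applies.
\end{proof}

\section{Bounded components of $\Fc_\la\sm\Pc_\la$ are of queer type}

We use the following results of McMullen and Sullivan, stated for
polynomials.

\begin{thm}[\cite{McS}]\label{t:mcs}
In a holomorphic family, the quasiconformal conjugacy class is locally
constant on an open dense set. Modulo conformal conjugacy, the quasiconformal
class of $f$ is a holomorphic image of a connected complex manifold $T(f)$,
the Teichm\"uller space of $f$. If $J(f)$ carries no invariant line field,
then $\dim T(f)\le n_F-n_P$. Here $n_F$ is the number of critical points in
the Fatou set with infinite orbits, and $n_P$ is the number of parabolic
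cycles.
\end{thm}

In this section, $|\la|\le 1$ and $\Wc$ is a bounded component of
$\Fc_\la\sm\Pc_\la$.

\begin{lem}\label{l:rep}
All cycles of $f\in\Wc$ other than $0$ are repelling.
\end{lem}

\begin{proof}
By Corollary~\ref{c:holes}, any other non-repelling cycle has multiplier $1$.
By stability, it persists near $f$. If $n$ is its period, then the set of all
$g\in\Fc_\la$ such that $g^{\circ n}$ has a non-zero multiple fixed point has
interior. This set is constructible, so it is dense in $\Fc_\la$. However, for
large $b$, all $g\in\Fc_\la$ close to $\la z+bz^2+z^d$ have $d-2$ escaping
critical points. By the Fatou--Shishikura inequality, their only non-repelling
cycle is $0$.
\end{proof}

\begin{thm}\label{t:queer}
The component $\Wc$ is of queer type, and $|\la|=1$.
\end{thm}

\begin{proof}
Polynomials from $\Wc$ are conjugate on their Julia sets by quasiconformal
maps of the plane. So either all of these Julia sets carry invariant line
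fields, or none does. Assume the latter. Choose $f\in\Wc$ whose quasiconformal
class contains an open subset of $\Wc$. Then $\dim T(f)\ge d-2$. By
Lemma~\ref{l:rep}, all bounded periodic Fatou domains of $f$ are associated
with $0$. We apply Theorem~\ref{t:mcs} in three cases.

Let $|\la|<1$. If $\la=0$, then $n_F\ge d-2$, and $0$ is one more critical
point. If $\la\ne 0$, then the attracting multiplier is a non-constant
holomorphic function on $T(f)$ with a level set of dimension at least $d-2$,
so $n_F\ge d-1$. Either way, all critical points are attracted to $0$.
Lemma~\ref{l:test} with $g_j=f$ gives $f\in\Pc$.

If $\la$ is a root of unity, then $n_P=1$ and $n_F\ge d-1$. Hence $f\in\Pc$ by
Lemma~\ref{l:par}.

For the remaining $\la$, we have $n_F\ge d-2>0$. So $0$ is a Siegel point, and
$f\in\Pc$ by Lemma~\ref{l:sie}. Each case contradicts $f\in\Wc$. Thus $\Wc$ is
of queer type.

Suppose now that $|\la|<1$, and let $f\in\Wc$. By Kozlovski and van Strien
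\cite{KS}, a polynomial without neutral cycles that is not infinitely
renormalizable has no invariant line field on its Julia set. So $f$ is
infinitely renormalizable. In particular, some $f^{\circ n}$ has a
polynomial-like restriction of degree $k\ge 2$ whose filled Julia set is
connected and avoids $0$. The $k$ fixed points of this restriction are
repelling. Each is the landing point of a unique ray of $f$, which is
therefore $f^{\circ n}$-invariant. Straightening turns the tails of these rays
into invariant curves in the basin of infinity of a degree $k$ polynomial,
landing at $k$ distinct points. By Lindel\"of's theorem, an invariant ray
lands at each of these points. But there are only $k-1$ invariant rays.
\end{proof}

\section{Parabolic implosion}\label{s:impl}

Let $p$ be a double fixed point of a polynomial $F$, so that $F'(p)=1$ and
$F''(p)\ne 0$. Let $B$ be its immediate basin. We write $\Phi:B\to\C$ for the
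attracting Fatou coordinate and $\Psi:\C\to\C$ for the extended inverse of the
repelling one. Thus
$$
\Phi(F(z))=\Phi(z)+1,\qquad \Psi(w+1)=F(\Psi(w)).
$$
On a right half-plane $H$, the map $\Phi$ has an inverse branch $\psi$ whose
image is an attracting petal. This petal absorbs every compact subset of $B$.
In a holomorphic family $F_s$ in which the double fixed point persists, the
set $\{(s,z):z\in B_s\}$ is open, and locally $\Phi$, $\psi$, $\Psi$ can be
chosen holomorphic in $s$.

Put $C=\Phi(\crit(F)\cap B)+\Z$. A \emph{periodic line} is the full preimage
in $\C$ of an essential Jordan curve in $\C/\Z$.

\begin{lem}\label{l:conn}
{\rm(1)} The map $\Phi$ has no critical points over $\C\sm C$, and every path
in $\C\sm C$ lifts under $\Phi$ from any preimage of its initial point.

{\rm(2)} If a periodic line $L$ contains $C$, then $\Phi^{-1}(L)$ is path
connected.
\end{lem}

\begin{proof}
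All critical values of the proper map $F^{\circ k}:B\to B$ lie in
$\Phi^{-1}(C)$. To obtain (1), translate the path by a large integer $k$,
apply $\psi$, and lift under $F^{\circ k}$.

For (2), cut $L$ into a closed left half $L^-$ and an open right half
$L^+\subset H$. Let $V$ be the component of $H\sm L^-$ containing $L^+$. It is
simply connected and contains a right half-plane. Also, $V+1\subset V$ and
$V\cap L=L^+$. Let $B_0=\psi(V)$, and let $B_k$ be the component of
$(F^{\circ k})^{-1}(B_0)$ containing $B_0$. These domains increase and exhaust
$B$.

Any two points of $\Phi^{-1}(L)$ lie in some $B_k$. Their images and the
critical values of the proper map $F^{\circ k}:B_k\to B_0$ lie on a compact
subarc $T$ of $\psi(L^+)$. The disk $B_0$ deformation retracts onto $T$, and
the map is unbranched off $T$. Hence the preimage of $T$ in $B_k$ is a
connected finite graph. It lies in $\Phi^{-1}(L)$ and contains both points.
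\end{proof}

\begin{thm}[Lavaurs; see \cite{Do,Sh}]\label{t:lav}
For every $\sigma\in\C$, there are numbers $\mu_j\to 1$ and integers
$k_j\to\infty$ with the following property. If polynomials $F_j\to F$ of the
same degree have fixed points $p_j\to p$ with multipliers $\mu_j$, then
$F_j^{\circ k_j}(z)\to\Psi(\Phi(z)+\sigma)$ locally uniformly in $B$.
\end{thm}

For the rest of this section, fix $d\ge 4$, $|\la|<1$ and $n\ge 1$. A triple
$(c_0,c_1,c_2)$ determines $f\in\Fc$ by
$$
f'(z)=d(z-c_0)^{d-3}(z-c_1)(z-c_2).
$$
The surface $\{f'(0)=\la\}\subset\C^3$ is irreducible if $\la\ne 0$, and is
the union of the coordinate planes if $\la=0$. Each of its components contains
a point with $c_0=c_1=c_2$, where $f$ is hyperbolic. So the discriminant of
$f^{\circ n}(z)-z$ cuts out a curve, whose image in $\Fc$ is $\Vc_{\la,n}$. We
mark two more points $p$, $y$ and consider the equations
$$
f'(0)=\la,\qquad f^{\circ n}(p)=p,\qquad (f^{\circ n})'(p)=1,\qquad
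f^{\circ n}(y)=y .
$$
They define a curve in $\C^5$, of pure dimension one, that is finite over
$\Vc_{\la,n}$. Let $\La$ be any component of its normalization. This is a
slice on which $c_0,c_1,c_2,p,y$ are holomorphic functions. Write
$F_t=f_t^{\circ n}$.

Call $t\in\La$ \emph{admissible} if $c_0\in A(f_t)$, and the point $p$ has
period $n$, is a double fixed point of $F_t$, and lies in $\bd(A(f_t))$. By
Lemma~\ref{l:stab}, this is an open condition. Let $B_t$, $\Phi_t$, $\Psi_t$
refer to $F_t$ and $p$, and put $B_t^*=\bigcup_k f_t^{\circ k}(B_t)$. The
critical points of $F_t$ in $B_t$ are the points $z\in B_t$ with
$f_t^{\circ k}(z)=c_i$ for some $0\le k<n$ and $i\in\{1,2\}$. If
$c_i\in B_t^*$, then all points $z$ associated with $c_i$ have the same image
under $F_t$. Hence they have the same value $\Phi_t(z)$, which we denote by
$w_i(t)$.

\begin{lem}\label{l:key}
For every admissible $t$, there are $\eps>0$ and a neighborhood $D$ of $t$
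such that $f_s\in\Pc$ whenever $s\in D$, both $c_1$ and $c_2$ lie in $B_s^*$,
and $|\Im(w_2(s)-w_1(s))|<\eps$.
\end{lem}

\begin{proof}
Let $O_s\subset\C/\Z$ be the projection of the $\Psi_s$-preimage of the full
basin of $0$. An invariant curve in $A(f_t)$ landing at $p$ gives an essential
loop in the open set $O_t$. So $O_t$ contains an essential Jordan curve
$\ell$. Choose an open annulus $N\supset\ell$ compactly contained in $O_t$,
and $\eps$ such that $N$ contains the $\eps$-neighborhood of $\ell$. Choose
$D$ so that all $s\in D$ are admissible and satisfy $N\subset O_s$.

Fix $s$ as in the statement and drop it from the notation. Normalize $\Phi$ by
$w_1=0$. The curve $\ell$ meets its horizontal translate $\ell-\Re w_2$, since
neither curve can lie above the other. So there is $\sigma\in\C$ such that
both $\sigma$ and $\sigma+w_2$ project to $N$. Draw an essential Jordan curve
in $N$ through these projections. We obtain a periodic line $L$ containing $0$
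and $w_2$ such that $\Psi(L+\sigma)$ lies in the basin of $0$. By
Lemma~\ref{l:conn}, some continuum $E\subset\Phi^{-1}(L)$ contains all
critical points of $F$ in $B$ together with their $F$-images. Choose a
connected neighborhood $U$ of $E$, compactly contained in $B$, such that
$\Psi(\Phi(\ol U)+\sigma)$ lies in the basin of $0$.

On the curve $\{(a,z):(f+a)^{\circ n}(z)=z\}$, the multiplier is not constant
on any component, because all cycles are repelling for large $a$ and their
multipliers tend to infinity. So, near $(0,p)$, it takes all values close to
$1$. By Theorem~\ref{t:lav}, there are $g_j=f+a_j\to f$ such that
$g_j^{\circ nk_j}\to\Psi(\Phi+\sigma)$ on $\ol U$.

For large $j$, the set $U$ therefore lies in the basin of the attracting fixed
point of $g_j$ near $0$. Moreover, $g_j^{\circ n}(U)$ meets $U$. So the
component of this basin containing $U$ is periodic, and hence is the immediate
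basin. The sets $g_j^{\circ k}(U)$, $0\le k<n$, lie in the immediate basin
too, and they cover $c_1$ and $c_2$. The point $c_0$ stays in the immediate
basin by continuity. After small translations, the maps $g_j$ belong to $\Hc$.
Thus $f\in\Pc$.
\end{proof}

Let $Q$ be the set of admissible $t$ with $c_1,c_2\in B_t$. It is open. It is
also relatively compact in $\La$, since the corresponding Julia sets are
connected. The use of a holomorphic motion in the next proof is inspired by
\cite{bopt16}.

\begin{thm}\label{t:bd}
If $t\in\bd(\ol Q)$, then $f_t\in\Pc$. Consequently, $f_t\in\wh{\Pc_\la}$ for
all $t\in\ol Q$.
\end{thm}

\begin{proof}
Call $t$ \emph{regular} if the number of distinct fixed points of $F_t$ is the
largest possible on $\La$. The other parameters form a closed discrete set,
while $\bd(\ol Q)$ has no isolated points. Since $\Pc$ is closed, it suffices
to consider a regular $t\in\bd(Q)$.

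\emph{Step 1: the parameter $t$ is admissible.} As $s\in Q$ tends to $t$, no
fixed point of $F_t$ splits. So $p(t)$ is a double fixed point of $F_t$ of
period $n$. The points $c_1(t)$, $c_2(t)$ are not in $A(f_t)$, as this is an
open condition that fails on $Q$. Hence $c_0(t)\in A(f_t)$, and $f_t$ has
degree $d-2$ on $A(f_t)$. Thus $F_t$ has exactly $(d-2)^n-1$ fixed points in
$\bd(A(f_t))$, and the same count holds for $s\in Q$. By Lemma~\ref{l:stab},
the former points continue to the latter ones and so exhaust them. Since
$p(s)\in\bd(A(f_s))$, we get $p(t)\in\bd(A(f_t))$.

The set $B_t^*$ contains $c_1$ or $c_2$. If $c_i\in f_t^{\circ k}(B_t)$, then
the same holds for nearby parameters, including some from $Q$, so
$c_i\in B_t$. As $t\notin Q$, we may assume that $c_1\in B_t$ and
$c_2\notin B_t^*$. So $F_t$ has degree two on $B_t$.

\emph{Step 2: a holomorphic motion.} Suppose that $f_t\notin\Pc$. Take $\eps$
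and a disk $D$ as in Lemma~\ref{l:key}, so small that $f_s\notin\Pc$ and
$c_1\in B_s$ for all $s\in D$. Normalize $\Phi_s(c_1)=0$, and put
$$
S=\{w:|\Im w|<\eps\}\sm\Z .
$$
By Lemma~\ref{l:key}, for each $s\in D$ either $c_2\notin B_s^*$ or
$|\Im w_2(s)|\ge\eps$. So, by Lemma~\ref{l:conn}, paths in $S$ lift under
every $\Phi_s$. Fix $w_0\in S$ far to the right. For a path $\beta$ in $S$
starting at $w_0$, let $\zeta_\beta(s)\in B_s$ be the end of its lift starting
at $\psi_s(w_0)$. By the implicit function theorem, $\zeta_\beta$ is
holomorphic on $D$.

Suppose that two such functions agree at one parameter. Then their paths have
the same end, and the local injectivity of $\Phi_s$ shows that the functions
agree nearby, hence on $D$. Moreover, $F_s(\zeta_\beta(s))=\zeta_{\beta'}(s)$,
where $\beta'$ goes from $w_0$ to $w_0+1$ in $S\cap H$ and then follows
$\beta+1$. So the functions $\zeta_\beta$ define an equivariant holomorphic
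motion $h_s$ of a component of $\Omega=\Phi_t^{-1}(S)$.

In fact, $\Omega$ is connected. Indeed, $C=\Z$ at the parameter $t$, so
$\Phi_t^{-1}(\R)$ is connected by Lemma~\ref{l:conn}. By path lifting, the
preimage of the strip $\{|\Im w|<\eps\}$ is then a connected open set, and
$\Omega$ differs from it by a discrete set.

\emph{Step 3: comparison of degrees.} On $\ol{B_t}$, the map $F_t$ is
conjugate to the Blaschke product $(3z^2+1)/(z^2+3)$, whose Julia set is the
unit circle. The set $\Omega$ is backward invariant in $B_t$, so $\ol\Omega$
contains $\bd(B_t)$. By the $\la$-lemma \cite{MSS}, the map $h_s$ extends to a
continuous injection $\ol\Omega\to\ol{B_s}$ conjugating $F_t$ to $F_s$. Points
with finite orbits are dense in $\bd(B_t)$, and $B_s$ contains no such points.
Hence $h_s(\bd(B_t))\subset\bd(B_s)$. Both sets are Jordan curves, so they are
equal. Thus $F_s$ has degree two on $\bd(B_s)$ for all $s\in D$. But this
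degree is three for $s\in D\cap Q$, a contradiction.

The second claim follows from the first by the maximum principle.
\end{proof}

\section{Holes exist in every degree greater than three}

It remains to find points of $Q$ whose polynomials are outside $\Pc$. Put
$$
T_1(\la)=\frac{d-2}2+\frac1{|1-\la|},\qquad
T_n(\la)=d^n+\sum_{\zeta^n=1,\ \zeta\ne 1}\frac1{|1-\zeta\la|}\quad(n\ge 2).
$$
If $T_n(\la)$ is finite, let $D_n(\la)$ be the set of all $\rho\ne 1$ with
$\Re\frac1{\rho-1}>T_n(\la)$. This is an open disk touching the unit circle at
$1$ from the outside.

\begin{lem}\label{l:index}
No $f\in\Pc_\la$ has a cycle of period $n$ with multiplier in $D_n(\la)$.
\end{lem}

\begin{proof}
Repelling cycles persist, so we may assume that $f\in\Hc$. Let
$\la_1=\la,\la_2,\dots,\la_d$ be the multipliers of the fixed points. The
holomorphic index formula reads $\sum_i(1-\la_i)^{-1}=0$. Also,
$\Re(1-x)^{-1}<1/2$ whenever $|x|>1$. This proves the claim for $n=1$.

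For $n\ge 2$, let $z$ run over the fixed points of $f^{\circ n}$ that are not
fixed by $f$. The index formulas for $f^{\circ n}$ and $f$ give
$$
\sum_z\frac1{(f^{\circ n})'(z)-1}=\sum_{i=1}^d\frac1{1-\la_i^n}
=\frac1n\sum_{i=1}^d\ \sum_{\zeta^n=1,\ \zeta\ne 1}\frac1{1-\zeta\la_i}.
$$
Each of the $d^n-d$ terms on the left has real part greater than $-1/2$. On
the right, the terms with $i\ge 2$ contribute at most $(d-1)/2$ to the real
part. The claim follows.
\end{proof}

\begin{exa}
Consider
$$
h(z)=\tfrac13z^2(2z^2-7z+8)=z+z(z-1)^2(\tfrac23z-1).
$$
Since $0<h(z)<z$ on $(0,1)$, the double fixed point $1$ lies in $\bd(A(h))$.
The non-zero critical points are the roots of $8z^2-21z+16$, which are complex
conjugate. The immediate parabolic basin contains one of them and, by
symmetry, both. By Theorem~\ref{t:bd}, a monic linear conjugate of $h$ belongs
to $\wh{\Pc_0}$. It is not in $\Pc_0$, because the fixed point $3/2$ has
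multiplier $5/4\in D_1(0)$.
\end{exa}

We now produce such polynomials in general.

\begin{lem}\label{l:exist}
Let $d\ge 4$, $|\la|<1$ and $n\ge 1$. For a suitable component $\La$, there is
$t_0\in Q$ such that $y(t_0)$ has period $n$ and multiplier in $D_n(\la)$.
\end{lem}

\begin{proof}
\emph{Step 1: a sequence of hyperbolic maps.} Put $m=d-2$. Consider a star
with a fixed center of local degree $m$ and with $n$ cyclically permuted edges
at the angles $m^i/(m^n-1)$, $0\le i<n$. Give one endpoint the local degree
$3$, and the other endpoints the local degree $1$. This abstract Hubbard tree
has no Julia vertices, so it is expanding. By \cite{Po}, it is realized by a
postcritically finite polynomial of degree $d$.

We put the center at $0$. The $n$-th iterate maps each edge homeomorphically
onto itself, so the edge consists of two internal rays and their common
landing point. Thus every polynomial $g$ in this hyperbolic component has a
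Fatou domain $U$ of period $n$ that contains two critical points and touches
$A(g)$ at a point $x$ of period $n$. Since $K(g)$ is full, the closures of
$A(g),U,\dots,g^{\circ(n-1)}(U)$ meet only at points of the cycle of $x$. So
the second fixed point $y$ of $g^{\circ n}$ in $\bd(U)$ has period $n$ and is
not in that cycle.

Fix a small $\eta>0$. For $1-\eta<\kappa\le 1$, consider the degree three
proper self-map
$$
b_\kappa(z)=\kappa z+\frac{\eta z}{1-z^2}
$$
of the upper half-plane $\Hb$. Its boundary fixed points $\infty$ and $0$ have
multipliers $1/\kappa$ and $\kappa+\eta$. For $\kappa<1$, it has an attracting
fixed point in $\Hb$, given by $1-z^2=\eta/(1-\kappa)$. The multiplier of this
point tends to $1$ as $\kappa\to 1$.

A hyperbolic component is parameterized by the Blaschke models on its Fatou
domains, with marked boundary points \cite{Mi12}. So, for
$\kappa_j\nearrow 1$, our component contains maps $g_j\in\Fc_\la$ with the
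following properties.
\begin{enumerate}
\item The model on $A(g_j)$ is that of a polynomial $z^m+c$ with a fixed point
of multiplier $\la$. In particular, $g_j$ has a critical point of multiplicity
$d-3$ there.
\item A conformal map $\phi_j:\Hb\to U_j$ conjugates $b_{\kappa_j}$ to
$g_j^{\circ n}$, with $\phi_j(\infty)=x_j$ and $\phi_j(0)=y_j$.
\end{enumerate}
By Theorem~\ref{t:ply}, the multiplier of $x_j$ tends to $1$. Pass to a
subsequence such that $g_j\to f\in\Fc_\la$, $\phi_j\to\phi$, and all critical
points and periodic points under consideration converge.

\emph{Step 2: the limit.} We have $f^{\circ n}\circ\phi=\phi\circ b_1$. The
two critical points of $b_{\kappa_j}$ in $\Hb$ converge inside $\Hb$. So the
limits $c_1$, $c_2$ of the critical points in $U_j$ lie in $\phi(\Hb)$. They
are not attracted to an attracting cycle of $f$, because the cycle attracting
$U_j$ has multiplier tending to $1$. In particular, $\phi$ is not constant,
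since its value would be a periodic critical point. Hence $\phi(\Hb)$ lies in
an $f^{\circ n}$-invariant Fatou domain $B$, which must be parabolic. The
remaining critical point $c_0$ then lies in $A(f)$. So $f$ has only one cycle
of parabolic domains. Let $p$ be the parabolic point of $B$, and let $k$ be
its period. Note that $k$ divides $n$.

Suppose that all $m^n-1$ fixed points of $f^{\circ n}$ in $\bd(A(f))$ are
simple. By Lemma~\ref{l:stab}, their continuations exhaust the fixed points of
$g_j^{\circ n}$ in $\bd(A(g_j))$. This is impossible, as the multiplier of
$x_j$ tends to $1$. Hence $p\in\bd(A(f))$, and $(f^{\circ k})'(p)=1$ by the
Snail Lemma. Since there is only one cycle of parabolic domains, $p$ has one
petal. So it is a double fixed point of $f^{\circ n}$, and exactly $2k$ fixed
points of $g_j^{\circ n}$ converge to the cycle of $p$.

The cycle attracting $U_j$ and the cycle of $x_j$ already supply $2n$ such
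points. Thus $k=n$, and $y=\lim y_j$ is not in the cycle of $p$. Therefore $y$
is a simple fixed point of $f^{\circ n}$, has period $n$, and has multiplier
$\rho\ne 1$. The data $(c_0,c_1,c_2,p,y)$ give a point $t_0\in Q$.

Applying Theorem~\ref{t:ply} to $y_j$ and passing to the limit, we get
$\rho=e^L$ with $L\ne 0$ and $|L-\eta|\le\eta$. So $\Re(1/L)\ge 1/(2\eta)$.
Since $1/(e^L-1)=1/L+O(1)$, we have $\rho\in D_n(\la)$ if $\eta$ is small
enough.
\end{proof}

\begin{thm}\label{t:hole}
Let $d\ge 4$, $|\la|<1$ and $n\ge 1$. The curve $\Vc_{\la,n}$ has a hole whose
polynomials have a parabolic cycle of period $n$ and no critical points in the
Julia set. Moreover, every $\rho\in D_n(\la)$ is the multiplier of a cycle of
period $n$ of some polynomial from $\wh{\Pc_\la}$.
\end{thm}

\begin{proof}
Take $\La$ and $t_0$ from Lemma~\ref{l:exist}. By Lemma~\ref{l:index}, we have
$f_{t_0}\notin\Pc$. Let $W$ be the component of $\{t:f_t\notin\Pc\}$
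containing $t_0$. It misses $\bd(\ol Q)$ by Theorem~\ref{t:bd}. So
$W\subset\ol Q$, and $W$ is a hole. The map $f_{t_0}$ has the stated dynamical
properties, and stability extends them to all of $W$. The finite map from
$\La$ to the normalization of $\Vc_{\la,n}$ takes $W$ onto a hole of this
curve.

Let $\rho(t)=F_t'(y(t))$. The period of $y(t)$ can drop below $n$ only where
points of its cycle collide, and there $\rho(t)=1$. By Theorem~\ref{t:bd} and
Lemma~\ref{l:index}, the function $\rho$ avoids $D_n(\la)$ on the non-empty
set $\bd(\ol Q)$. Since $\rho(t_0)\in D_n(\la)$, it is not constant. Hence
$\rho(\ol Q)\cap D_n(\la)$ is non-empty, open and closed in the disk
$D_n(\la)$. So it is the whole disk, and Theorem~\ref{t:bd} completes the
proof.
\end{proof}

The last claim of Theorem~\ref{t:hole} lets us reach the neutral slices.

\begin{cor}\label{c:notconv}
If $d\ge 4$ and $|\la|\le 1$, then $\wh{\Pc_\la}$ is not contained in $\Pc$.
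\end{cor}

\begin{proof}
By Theorem~\ref{t:hole}, we may assume that $|\la|=1$. Take $n=2$ if
$\la\ne-1$, and $n=3$ if $\la=-1$. Then $T_n$ is finite and continuous near
$\la$. Fix $\rho\in D_n(\la)$, and let $\la_j\in\disk$ converge to $\la$. For
large $j$, Theorem~\ref{t:hole} gives $f_j\in\wh\Pc\cap\Fc_{\la_j}$ with a
cycle of period $n$ and multiplier $\rho$. Let $f\in\wh\Pc\cap\Fc_\la$ be a
limit point of this sequence. Since $\rho\ne 1$, the map $f$ has such a cycle
too. So $f\notin\Pc$ by Lemma~\ref{l:index}.

The polynomial $u(g)=(1+\ol\la\,g'(0))/2$ equals $1$ on $\Fc_\la$, and $|u|<1$
on $\Pc\sm\Pc_\la$. Hence, for every polynomial $h$ on $\Fc$,
$$
|h(f)|\le\lim_{k\to\infty}\max_{\Pc}|hu^k|=\max_{\Pc_\la}|h| .
$$
Thus $f\in\wh{\Pc_\la}$.
\end{proof}

Part (1) of the Main Theorem is Theorem~\ref{t:cu} with
Corollary~\ref{c:holes}. Part (2) follows from Lemma~\ref{l:rep} and
Theorem~\ref{t:queer}, and part (3) from Theorem~\ref{t:hole} and
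Corollary~\ref{c:notconv}.

\end{document}
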